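\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Prob}[Theo]{Problem}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\spn}{\operatorname{span}}

\title{Daugavet spaces which cannot be renormed with numerical index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Banach space with the Daugavet property need not be isomorphic to any space with numerical index one. Hence the alternative Daugavet property and numerical index one are different even from the isomorphic point of view. More precisely, $C([0,1],\ell_p(\Gamma))$ has an equivalent norm with numerical index one if and only if $\Gamma$ is countable. Here $1<p<\infty$ in the real case and $2<p<\infty$ in the complex case. The starting point is a characterization of spear operators in terms of generic extreme points of the dual ball.
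\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A Banach space $X$ has \emph{numerical index one} \cite{DMPW} when
\begin{equation}\label{eq:aDE}
\max_{|\omega|=1}\|\Id+\omega T\|=1+\|T\|
\end{equation}
for all bounded linear operators $T$ on $X$. Requiring \eqref{eq:aDE} only for operators of rank one gives the \emph{alternative Daugavet property} (aDP) \cite{MO}. Requiring $\|\Id+T\|=1+\|T\|$ for these operators gives the stronger \emph{Daugavet property} (DPr) \cite{KSSW}.

The standard example of a space with the DPr and without numerical index one is $C([0,1],\ell_2)$. But this space does get numerical index one after a renorming, so the example leaves the following question open:
\begin{center}
\emph{Can every Banach space with the aDP be renormed\\ to have numerical index one?}
\end{center}
This is where two groups of open problems in the 2006 survey \cite{KMP} meet, those on renormings and those on the Daugavet property. Our goal is to give a negative answer, over both scalar fields.

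\begin{Theo}\label{Theo:main}
Let $K$ be an infinite metrizable compact space, let $\Gamma$ be a non-empty set, and let $1<p<\infty$. In the complex case, suppose that $p>2$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $C(K,\ell_p(\Gamma))$ has an equivalent lush norm.
\item[(ii)] $C(K,\ell_p(\Gamma))$ has an equivalent norm with numerical index one.
\item[(iii)] $\Gamma$ is countable.
\end{enumerate}
\end{Theo}

The new implication is (ii) $\Rightarrow$ (iii). Since $C([0,1],Y)$ has the DPr for every non-zero Banach space $Y$ \cite[p.~858]{KSSW}, we get the answer.

\begin{Coro}\label{Coro:main}
The real space $C([0,1],\ell_2(\omega_1))$ and the real or complex space $C([0,1],\ell_3(\omega_1))$ have the DPr, and they are not isomorphic to any Banach space with numerical index one.
\end{Coro}

These examples have density $\aleph_1$, and no additional set-theoretic axiom is used. We do not settle whether there is a separable example.

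Our tool comes from the theory of spear operators of Kadets, Mart\'{\i}n, Mer\'{\i} and P\'erez \cite{Spear}. They prove that, under the aDP and for a \emph{fixed} functional $g$, a generic extreme point $f$ of the dual ball satisfies $\max_{|\omega|=1}\|f+\omega g\|=1+\|g\|$ \cite[Theorem~3.6]{Spear}. We show that numerical index one is exactly what is needed to let $g=T^*f$ \emph{move with $f$}. This gives access to information which rank-one operators cannot see.

\subsection{Notation and preliminaries}
Spaces are real or complex, and $\T$ is the set of scalars of modulus one. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $L(Z,X)$ for the bounded operators from $Z$ to $X$. As in \cite{Spear}, we put $\|a+\T b\|=\max_{\omega\in\T}\|a+\omega b\|$. For functionals,
\[
\|f+\T g\|=\sup_{x\in B_X}\bigl(|f(x)|+|g(x)|\bigr).
\]
An element $h$ of a normed space $E$ is a \emph{spear vector} of $E$ if $\|h+\T u\|=1+\|u\|$ for all $u\in E$. A \emph{spear operator} is a spear vector of $L(Z,X)$. So $X$ has numerical index one precisely when $\Id_X$ is a spear operator.

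A set $\AAA\subset B_{X^*}$ \emph{norms} a subspace $E$ of $X$ if $\|x\|=\sup_{f\in\AAA}|f(x)|$ for $x\in E$. The space $X$ is \emph{lush} \cite{BKMW} if, given $x,y\in S_X$ and $\eps>0$, there is $f\in S_{X^*}$ such that the slice $\{z\in B_X\colon \re f(z)>1-\eps\}$ contains $y$ and its absolutely convex hull is at distance less than $\eps$ from $x$. Lush spaces have numerical index one \cite[Proposition~2.2]{BKMW}.

Throughout, $\EE$ is the set $\ext B_{X^*}$ with the weak$^*$ topology, and $q$ and $p$ are conjugate exponents. We will use the following known facts.

\begin{Lemm}\label{Lemm:known}
Let $X$ and $E$ be Banach spaces.
\begin{enumerate}
\item[(a)] Every non-empty open subset of $\EE$ contains a set of the form $\{f\in\EE\colon \re f(x_0)>1-\delta\}$ with $x_0\in S_X$ and $\delta>0$. Besides, $\EE$ is a Baire space.
\item[(b)] If $h$ is a spear vector of $E$, then $|e(h)|=1$ for every $e\in\ext B_{E^*}$.
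\item[(c)] If $A\subset\omega_1\setminus\{0\}$ is stationary and $\xi\colon A\to\omega_1$ satisfies $\xi(\alpha)<\alpha$ for all $\alpha$, then $\xi$ is constant on a stationary set.
\end{enumerate}
\end{Lemm}

Item (a) is due to Choquet (see \cite[Lemma~1.2]{Spear}), (b) is part of \cite[Corollary~2.7]{Spear}, and (c) is Fodor's lemma \cite[Theorem~8.7]{Jech}.

\subsection{A short account of earlier work}
L\'opez, Mart\'{\i}n and Pay\'a \cite{LMP} showed that an infinite-dimensional real space with numerical index one and the Radon--Nikod\'ym property contains $\ell_1$. Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska \cite{SCD} showed that the dual of every infinite-dimensional real space with numerical index one contains $\ell_1$. Both results hold under the aDP, so they cannot distinguish the two properties. Moreover, the aDP implies lushness, without any renorming, for spaces with the Radon--Nikod\'ym property and for spaces which do not contain $\ell_1$ \cite{SCD}.

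In the positive direction, Boyko, Kadets, Mart\'{\i}n and Mer\'{\i} \cite{BKMM} proved that every separable space containing $c_0$ has an equivalent lush norm. Finet, Mart\'{\i}n and Pay\'a \cite{FMP} proved that a weakly compactly generated space of dimension at least two can be renormed to have any prescribed numerical index in $[0,1)$ in the real case, and in $[1/\mathrm{e},1)$ in the complex case.

Two other problems about the DPr have recently been solved in \cite{DKP} and \cite{HX}; they do not concern renormings with numerical index one. We know of no earlier obstruction to such renormings which applies to a space with the aDP.

\subsection{The structure of the paper}
Section~\ref{sec:spear} contains the characterization of spear operators and a lemma on spear vectors. In Section~\ref{sec:functionals} we suppose that $C(K,\ell_p(\Gamma))$ has been renormed with numerical index one. We find many functionals which are spear vectors of their own orbits, and we show that for uncountable $\Gamma$ this property passes to their truncations. Section~\ref{sec:variation} shows that such truncations are incompatible with the $\ell_p$-structure of the space. The pieces are put together in Section~\ref{sec:proof}, and Section~\ref{sec:problems} lists some open problems.

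The relations between the four properties are
\[
\begin{CD}
\fbox{lush} @>>> \fbox{numerical index one} @>>> \fbox{aDP} @<<< \fbox{DPr}.
\end{CD}
\]
By Corollary~\ref{Coro:main}, the middle arrow cannot be reversed even if a renorming is allowed.

\section{Spear operators and generic extreme points}\label{sec:spear}

We start by showing that the equation defining a spear operator holds locally on $\EE$.

\begin{Theo}\label{Theo:local}
Let $Z$, $X$ be Banach spaces and let $G\in L(Z,X)$ have norm one. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $G$ is a spear operator.
\item[(ii)] For every $T\in L(Z,X)$ and every non-empty open set $U\subset\EE$,
\[
\sup_{f\in U}\|G^*f+\T\,T^*f\|=1+\sup_{f\in U}\|T^*f\|.
\]
\item[(iii)] For every $T\in L(Z,X)$, the set $\{f\in\EE\colon \|G^*f+\T\,T^*f\|=1+\|T^*f\|\}$ is residual in $\EE$.
\end{enumerate}
\end{Theo}

\begin{proof}
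(i) $\Rightarrow$ (ii): Only the inequality $\geqslant$ needs a proof. Put $c=\sup_{f\in U}\|T^*f\|$ and fix $\eps>0$. There is $z_0\in S_Z$ such that the open set
\[
U_0=\{f\in U\colon \re f(Tz_0)>c-\eps\}
\]
is not empty. By Lemma~\ref{Lemm:known}.(a), there are $x_0\in S_X$ and $\delta>0$ such that $\{f\in\EE\colon\re f(x_0)>1-\delta\}\subset U_0$. Take $z_0^*\in S_{Z^*}$ with $z_0^*(z_0)=1$ and $\lambda>0$ with $\lambda\delta>\|T\|+\eps$, and define
\[
T_\lambda z=Tz+\lambda z_0^*(z)x_0\qquad(z\in Z).
\]
Some $f_0\in\EE$ satisfies $f_0(x_0)=1$. It belongs to $U_0$, so $\|T_\lambda\|\geqslant\re f_0(T_\lambda z_0)>c+\lambda-\eps$. As $G$ is a spear operator, there are $z\in B_Z$ and $f\in\EE$ such that
\begin{equation}\label{eq:local}
|f(Gz)|+|f(Tz)|+\lambda|f(x_0)|>1+c+\lambda-\eps.
\end{equation}
It follows that $\lambda(1-|f(x_0)|)<\|T\|+\eps<\lambda\delta$. After multiplying $f$ by an element of $\T$, we may therefore suppose that $f\in U$. Using \eqref{eq:local} again, we get $|f(Gz)|+|f(Tz)|>1+c-\eps$.

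(ii) $\Rightarrow$ (iii): Given $U$ and $\eps>0$, the set of those $f\in U$ with $\|G^*f+\T\,T^*f\|>1+\sup_{g\in U}\|T^*g\|-\eps$ is non-empty, and it is open by lower semicontinuity. Hence $\{f\in\EE\colon\|G^*f+\T\,T^*f\|>1+\|T^*f\|-\eps\}$ has dense interior. Now intersect over $\eps=1/n$.

(iii) $\Rightarrow$ (i): For every $\eps>0$, the residual set meets the non-empty open set $\{f\in\EE\colon\|T^*f\|>\|T\|-\eps\}$, because $\EE$ is a Baire space.
\end{proof}

The next lemma says that a short segment of the ball issuing from a spear vector can be prolonged. In the real case it is a variant of an idea of Lima \cite{Lima}; compare \cite[Proposition~2.10.(k)]{Spear}. For $0<t\leqslant1$, put
\[
\rho(t)=1\ \text{ in the real case},\qquad \rho(t)=\sqrt{1+t^2}\ \text{ in the complex case}.
\]

\begin{Lemm}\label{Lemm:cone}
Let $h$ and $v\neq0$ be elements of a Banach space. Suppose that $h$ is a spear vector of $E=\spn\{h,v\}$ and that $\|h-v\|\leqslant1$. Then
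\[
\Bigl\|h-t\,\frac{v}{\|v\|}\Bigr\|\leqslant\rho(t)\qquad(0<t\leqslant1).
\]
\end{Lemm}

\begin{proof}
By Lemma~\ref{Lemm:known}.(b), the functionals $e\in\ext B_{E^*}$ with $e(h)=1$ norm $E$. For such an $e$ we have $|1-e(v)|\leqslant1$. So the scalar $z=e(v)/\|v\|$ satisfies $\re z\geqslant0$ and $|z|\leqslant1$, which gives $|1-tz|\leqslant\rho(t)$.
\end{proof}

\section{Spear functionals on renormings of $C(K,\ell_p(\Gamma))$}\label{sec:functionals}

In this section $K$ is a metrizable compact space, $\Gamma$ is uncountable, $1<p<\infty$, and $X$ is $C(K,\ell_p(\Gamma))$ with an equivalent norm $\|\cdot\|$ \emph{which has numerical index one}. After rescaling, there is $D\geqslant1$ with
\[
\|x\|_\infty\leqslant\|x\|\leqslant D\|x\|_\infty\qquad(x\in X).
\]
If $\|\cdot\|_1$ is the dual norm of $\|\cdot\|_\infty$, then $\|f\|\leqslant\|f\|_1\leqslant D\|f\|$ for $f\in X^*$.

An operator $S$ on $\ell_p(\Gamma)$ induces the operator $\widetilde Sx=S\circ x$ on $X$, and $\|\widetilde S\|\leqslant D\|S\|$. For $\Lambda\subset\Gamma$, let $\pi_\Lambda$ be the coordinate projection on $\ell_p(\Gamma)$, and put
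\[
P_\Lambda=\widetilde{\pi_\Lambda},\qquad X_\Lambda=P_\Lambda X,\qquad \LL_\Lambda=\{\widetilde S\colon S=\pi_\Lambda S\pi_\Lambda\}.
\]
Let $\RR_\Lambda$ consist of the elements of $\LL_\Lambda$ given by finite matrices with rational (or complex rational) entries. For countable $\Lambda$, the set $\RR_\Lambda$ is countable and $X_\Lambda$ is separable. The range of each $x\in X$ is compact. Hence $x\in X_\Lambda$ for some countable $\Lambda$, and $P_{\Lambda_n}x\to P_{\bigcup_n\Lambda_n}x$ whenever $\Lambda_1\subset\Lambda_2\subset\cdots$.

\begin{Lemm}\label{Lemm:basic}
Let $f\in X^*$.
\begin{enumerate}
\item[(a)] If $\Delta_1,\dots,\Delta_n\subset\Gamma$ are pairwise disjoint, then $\sum_i\|P_{\Delta_i}^*f\|_1^q\leqslant\|f\|_1^q$.
\item[(b)] If $\Lambda$ is countable, then $\{T^*f\colon T\in\RR_\Lambda\}$ is norm dense in $\{T^*f\colon T\in\LL_\Lambda\}$.
\end{enumerate}
\end{Lemm}

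\begin{proof}
(a). This follows by duality from the inequality $\|\sum_i a_iP_{\Delta_i}x_i\|_\infty\leqslant(\sum_i|a_i|^p)^{1/p}$, valid when $\|x_i\|_\infty\leqslant1$ for all $i$.

(b). Let $S=\pi_\Lambda S\pi_\Lambda$, let $F_n$ be finite sets increasing to $\Lambda$, and put $S_n=\pi_{F_n}S\pi_{F_n}$. Then $S_n^*\to S^*$ pointwise on $\ell_q(\Gamma)$. For any sequence $(x_n)$ in $B_X$, the bounded sequence $y_n=(\widetilde S_n-\widetilde S)x_n$ therefore satisfies $y_n(s)\to0$ weakly for each $s\in K$. Embedding $C(K,\ell_p(\Gamma))$ into $C(K\times B_{\ell_q(\Gamma)})$, where the ball has its weak topology, and using dominated convergence, we get $f(y_n)\to0$. Thus $\|\widetilde S_n^*f-\widetilde S^*f\|\to0$. Finally, each $\widetilde S_n$ is a norm limit of elements of $\RR_\Lambda$.
\end{proof}

The following is the main notion of the section.

\begin{Defi}
Let $\Lambda\subset\Gamma$ be countable. A functional $f\in X^*$ is a \emph{$\Lambda$-spear} if $P_\Lambda^*f=f$ and
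\[
\|f+\T\,T^*f\|=1+\|T^*f\|\qquad(T\in\LL_\Lambda).
\]
\end{Defi}

Taking $T=0$, we see that $\|f\|=1$. By Lemma~\ref{Lemm:basic}.(b), it is enough to check the equality for $T\in\RR_\Lambda$.

We first show that there are many such functionals. The proof combines Theorem~\ref{Theo:local} with a closing-off argument in the style of Amir and Lindenstrauss \cite{AL}.

\begin{Prop}\label{Prop:existence}
Every countable set $\Lambda_0\subset\Gamma$ is contained in a countable set $\Lambda\subset\Gamma$ such that the $\Lambda$-spears norm $X_\Lambda$.
\end{Prop}

\begin{proof}
For a countable set $\Lambda$, let $\tau_\Lambda$ be the topology on $\EE$ of pointwise convergence on $X_\Lambda$. It has a countable base.

\emph{Claim 1. There is a countable $\Lambda\supset\Lambda_0$ such that, for every $\eps>0$, every non-empty $\tau_\Lambda$-open set contains a non-empty $\tau_\Lambda$-open set on which $\|f-P_\Lambda^*f\|\leqslant\eps$.}

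Given a non-empty set $U\subset\EE$ and $\eps>0$, put $s=\sup_{f\in U}\|f\|_1$. Choose $x=x_{U,\eps}$ with $\|x\|_\infty\leqslant1$ such that
\[
U_\eps=\{f\in U\colon|f(x)|^q>s^q-\eps^q\}
\]
is not empty. If $x\in X_\Lambda$ and $f\in U_\eps$, then Lemma~\ref{Lemm:basic}.(a) gives
\[
\|f-P_\Lambda^*f\|^q\leqslant\|f\|_1^q-\|P_\Lambda^*f\|_1^q\leqslant s^q-|f(x)|^q<\eps^q.
\]
Starting from $\Lambda_0$, we define countable sets $\Lambda_n$ inductively. Fix a countable base $\mathcal B_n$ of $\tau_{\Lambda_n}$ formed by non-empty sets, and take $\Lambda_{n+1}\supset\Lambda_n$ with $x_{U,1/m}\in X_{\Lambda_{n+1}}$ for all $U\in\mathcal B_n$ and $m\in\N$. Put $\Lambda=\bigcup_n\Lambda_n$. As $\bigcup_nX_{\Lambda_n}$ is dense in $X_\Lambda$, every non-empty $\tau_\Lambda$-open set contains a member $U$ of some $\mathcal B_n$. The sets $U_{1/m}$ are $\tau_\Lambda$-open, and the claim follows.

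Write $P=P_\Lambda$ and let $M$ be the weak$^*$ closure of $P^*(\EE)$. It is weak$^*$ compact and $P^*\mu=\mu$ for $\mu\in M$. The $\tau_\Lambda$-open sets are the preimages of the open subsets of $M$ under $P^*\colon\EE\to M$.

\emph{Claim 2. For $T\in L(X,X)$ and $\eps>0$, every non-empty open set $O\subset M$ contains a non-empty open set on which}
\begin{equation}\label{eq:generic}
\|\mu\|\leqslant1+\eps\quad\text{and}\quad\|\mu+\T\,T^*\mu\|\geqslant1+\|T^*\mu\|-2\eps(1+\|T\|).
\end{equation}

By Claim 1, after shrinking $O$ we may suppose that $\|f-P^*f\|\leqslant\eps$ on the non-empty open set $U=\{f\in\EE\colon P^*f\in O\}$. Put $c=\sup_{f\in U}\|T^*f\|$. Since $P^*(U)$ is dense in $O$, lower semicontinuity gives
\[
\|\mu\|\leqslant1+\eps\quad\text{and}\quad\|T^*\mu\|\leqslant c+\eps\|T\|\qquad(\mu\in O).
\]
Theorem~\ref{Theo:local}.(ii), applied to $G=\Id$, provides $f\in U$ with $\|f+\T\,T^*f\|>1+c-\eps$. So $P^*f$ belongs to the open set
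\[
\bigl\{\mu\in O\colon\|\mu+\T\,T^*\mu\|>1+c-\eps(2+\|T\|)\bigr\},
\]
and \eqref{eq:generic} holds on this set.

By Baire's theorem, the functionals which satisfy \eqref{eq:generic} for all $T\in\RR_\Lambda$ and all $\eps=1/m$ are dense in $M$. They are $\Lambda$-spears. They norm $X_\Lambda$, because $\sup_{\mu\in M}|\mu(x)|=\|x\|$ for $x\in X_\Lambda$.
\end{proof}

We now fix an increasing family $(\Lambda_\alpha)_{\alpha<\omega_1}$ of countable subsets of $\Gamma$ such that:
\begin{itemize}
\item $\Lambda_0=\emptyset$, and $\Lambda_\alpha=\bigcup_{\xi<\alpha}\Lambda_\xi$ for limit $\alpha$;
\item $\Lambda_{\alpha+1}\setminus\Lambda_\alpha$ is infinite, and the $\Lambda_{\alpha+1}$-spears norm $X_{\Lambda_{\alpha+1}}$.
\end{itemize}
Write $P_\alpha=P_{\Lambda_\alpha}$. Then
\begin{equation}\label{eq:contractive}
\|P_\alpha\|\leqslant1\qquad(\alpha<\omega_1).
\end{equation}
Indeed, for a successor $\alpha$ we have $\|P_\alpha x\|=\sup|f(P_\alpha x)|=\sup|f(x)|\leqslant\|x\|$, where $f$ runs over the $\Lambda_\alpha$-spears. For a limit $\alpha$, pass to the pointwise limit.

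The next result is the step which has no separable counterpart.

\begin{Prop}\label{Prop:truncation}
There is a closed unbounded set of ordinals $\alpha<\omega_1$ with the following property: if $\alpha<\beta<\omega_1$ and $f$ is a $\Lambda_\beta$-spear, then $P_\alpha^*f$ is a $\Lambda_\alpha$-spear.
\end{Prop}

\begin{proof}
Suppose not. Then for every $\alpha$ in a stationary set of limit ordinals there are $\beta(\alpha)>\alpha$ and a $\Lambda_{\beta(\alpha)}$-spear $f_\alpha$ such that $r_\alpha=P_\alpha^*f_\alpha$ is not a $\Lambda_\alpha$-spear.

\emph{Step 1: reductions.} We have $\|r_\alpha\|\leqslant1$ by \eqref{eq:contractive}. So there are $T\in\RR_{\Lambda_\alpha}$ and a rational $\eta>0$ with $\|r_\alpha+\T\,T^*r_\alpha\|<1+\|T^*r_\alpha\|-\eta$. Here $T^*r_\alpha=T^*f_\alpha$, and $T\in\RR_{\Lambda_\xi}$ for some $\xi<\alpha$. By Fodor's lemma and the countability of $\RR_{\Lambda_\xi}$, the same $\xi$, $T$ and $\eta$ work for all $\alpha$ in an uncountable set $A$:
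\begin{equation}\label{eq:bad}
\|r_\alpha+\T\,T^*f_\alpha\|<1+\|T^*f_\alpha\|-\eta\qquad(\alpha\in A).
\end{equation}
Since $q>1$, we can choose $N\in\N$ and then $\theta>0$ such that
\begin{equation}\label{eq:N}
N\eta/8>1+DN^{1/q}\qquad\text{and}\qquad\theta DN^{1/q}=\eta/4.
\end{equation}
Passing to an uncountable subset of $A$, we may suppose that the numbers $\|T^*f_\alpha\|$ lie in an interval of length $\theta$, and that $\beta(\alpha)\leqslant\alpha'$ whenever $\alpha<\alpha'$ belong to $A$.

The sets $\Delta_\alpha=\Lambda_{\beta(\alpha)}\setminus\Lambda_\alpha$ are then pairwise disjoint and countably infinite. An enumeration of $\Delta_\alpha$ gives an embedding $J_\alpha\colon C(K,\ell_p)\to X$ onto $X_{\Delta_\alpha}$ and a restriction map $R_\alpha\colon X\to C(K,\ell_p)$ with $J_\alpha R_\alpha=P_{\Delta_\alpha}$. In particular,
\begin{equation}\label{eq:tail}
R_\alpha^*J_\alpha^*f_\alpha=f_\alpha-r_\alpha.
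\end{equation}
Consider the pairs
\[
\varphi(\alpha)=\bigl(T^*f_\alpha|_{X_{\Lambda_\xi}},\,J_\alpha^*f_\alpha\bigr)\in X_{\Lambda_\xi}^*\times C(K,\ell_p)^*.
\]
They form a bounded subset of the dual of a separable space, so their weak$^*$ topology has a countable base. After removing countably many ordinals from $A$, we may thus suppose that
\begin{equation}\label{eq:condensation}
\text{every neighborhood of each $\varphi(\alpha)$ contains $\varphi(\alpha')$ for uncountably many $\alpha'\in A$.}
\end{equation}

\emph{Step 2: an inductive construction.} We will choose $\alpha_1<\dots<\alpha_{N+1}$ in $A$ and $\zeta_1,\dots,\zeta_N\in\T$. Once $\alpha_j$ and $\zeta_j$ are known for $j\leqslant k$, where $0\leqslant k\leqslant N$, put
\[
g_k(\alpha)=T^*f_\alpha+\theta\sum_{j=1}^k\zeta_jR_{\alpha_j}^*J_\alpha^*f_\alpha\qquad(\alpha\in A).
\]
By H\"older's inequality, the operator $J_\alpha\sum_{j\leqslant k}\zeta_jR_{\alpha_j}$ on $X$ has norm at most $Dk^{1/q}$. Hence
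\begin{equation}\label{eq:small}
\|g_k(\alpha)-T^*f_\alpha\|\leqslant\theta DN^{1/q}=\eta/4.
\end{equation}
If $\alpha>\alpha_j$ for all $j\leqslant k$, then that operator and $T$ belong to $\LL_{\Lambda_{\beta(\alpha)}}$, so
\begin{equation}\label{eq:spear}
\|f_\alpha+\T\,g_k(\alpha)\|=1+\|g_k(\alpha)\|.
\end{equation}
We will arrange that
\begin{equation}\label{eq:growth}
\|g_{k+1}(\alpha_{k+2})\|>\|g_k(\alpha_{k+1})\|+\theta\eta/8\qquad(0\leqslant k<N).
\end{equation}

Take any $\alpha_1\in A$. Suppose that $\alpha_1,\dots,\alpha_{k+1}$ and $\zeta_1,\dots,\zeta_k$ have been chosen. Write $\alpha=\alpha_{k+1}$, $g=g_k(\alpha)$ and $\eps=\min\{1,\theta\}\,\eta/8$. By \eqref{eq:spear}, there is $x\in B_X$ such that $g(x)$ is real,
\[
|f_\alpha(x)|>1-\eps\qquad\text{and}\qquad g(x)>\|g\|-\eps.
\]
From \eqref{eq:small} we get $|[T^*f_\alpha](x)|>\|T^*f_\alpha\|-\eta/2-\eps$, and then \eqref{eq:bad} gives $|r_\alpha(x)|<1-\eta/2+\eps$. Therefore
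\[
|f_\alpha(x)-r_\alpha(x)|>\eta/2-2\eps\geqslant\eta/4.
\]
Choose $\zeta_{k+1}\in\T$ such that $\zeta_{k+1}(f_\alpha(x)-r_\alpha(x))$ is positive. By \eqref{eq:tail},
\[
[g_{k+1}(\alpha)](x)=g(x)+\theta|f_\alpha(x)-r_\alpha(x)|>\|g\|+\theta\eta/8.
\]
Since $T=TP_\xi$, the number $[g_{k+1}(\alpha')](x)$ is a continuous function of $\varphi(\alpha')$. So \eqref{eq:condensation} provides $\alpha_{k+2}>\alpha_{k+1}$ in $A$ which satisfies \eqref{eq:growth}.

\emph{Step 3: conclusion.} Adding the inequalities \eqref{eq:growth} and using \eqref{eq:small}, we obtain
\[
\|T^*f_{\alpha_1}\|+N\theta\eta/8<\|g_N(\alpha_{N+1})\|\leqslant\|T^*f_{\alpha_1}\|+\theta+\theta DN^{1/q}.
\]
This contradicts \eqref{eq:N}.
\end{proof}

\section{Spear truncations and $q$-variation}\label{sec:variation}

In this section $X$ is an arbitrary Banach space, $1<q<\infty$, and $Q_0=0,Q_1,Q_2,\dots$ are projections on $X$ of norm at most one with $Q_iQ_j=Q_{\min\{i,j\}}$. By an \emph{interval} we mean a set $I=\{a+1,\dots,b\}$ with $0\leqslant a<b$. We write $Q_I=Q_b-Q_a$, and $f_I=Q_I^*f$ for $f\in X^*$.

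For $\tau>0$, let $V_\tau(f)$ be the supremum of the sums $\sum_i\|f_{I_i}\|^q$ over all finite families of pairwise disjoint intervals such that $\|f_{I_i}\|\leqslant\tau$ for every $i$. Put
\[
V(\tau)=\sup_{f\in B_{X^*}}V_\tau(f)\qquad\text{and}\qquad V=\inf_{\tau>0}V(\tau).
\]
Thus $V$ is the largest $q$-variation that functionals of the ball can accumulate in arbitrarily small steps.

\begin{Theo}\label{Theo:variation}
In the complex case, suppose that $q<2$. Assume that $V>0$ and that there is $C>0$ such that
\begin{equation}\label{eq:lower}
\sum\nolimits_i\|f_{I_i}\|^q\leqslant C\|f\|^q
\end{equation}
for every $f\in X^*$ and every finite family of pairwise disjoint intervals. Then no set $\AAA\subset B_{X^*}$ has both of the following properties:
\begin{enumerate}
\item[(a)] $\AAA$ norms $Q_nX$ for every $n\in\N$;
\item[(b)] $Q_n^*f$ is a spear vector of $\spn\{Q_1^*f,\dots,Q_n^*f\}$ for all $f\in\AAA$ and $n\in\N$.
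\end{enumerate}
\end{Theo}

The plan is to take a functional of $\AAA$ whose variation is nearly $V$, and to magnify one of its last pieces by Lemma~\ref{Lemm:cone}. Stabilizing a quantity and then improving it is in the spirit of James's non-distortion argument \cite{James}.

\begin{proof}
Suppose that $\AAA$ satisfies (a) and (b). Observe that $V\leqslant V(\tau)\leqslant C$ for all $\tau$.

\emph{Claim. For every $\tau>0$, we have $\sup_{f\in\AAA}V_\tau(f)\geqslant V$.}

Let $0<\sigma<\min\{1,V\}$. Take $g\in B_{X^*}$ and pairwise disjoint intervals $I_i$ such that $a_i=\|g_{I_i}\|\leqslant\sigma$ and $S=\sum_ia_i^q>V-\sigma$. Choose $x_i\in B_X$ with $\re g_{I_i}(x_i)\geqslant(1-\sigma)a_i$, and put $y=\sum_ia_i^{q-1}Q_{I_i}x_i$. Then $\|y\|\geqslant(1-\sigma)S$, so by (a) there is $f\in\AAA$ with
\[
(1-\sigma)^2S\leqslant|f(y)|\leqslant\sum\nolimits_ia_i^{q-1}\|f_{I_i}\|.
\]
By \eqref{eq:lower}, at most $C\tau^{-q}$ indices satisfy $\|f_{I_i}\|>\tau$, and each of them contributes at most $2\sigma^{q-1}$ to the last sum. By H\"older's inequality, the other indices contribute at most $S^{1/p}V_\tau(f)^{1/q}$. Hence
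\[
V_\tau(f)^{1/q}\geqslant(1-\sigma)^2(V-\sigma)^{1/q}-2C\tau^{-q}\sigma^{q-1}(V-\sigma)^{-1/p}.
\]
The right-hand side tends to $V^{1/q}$ as $\sigma\to0$, and the claim is proved.

Now fix $0<t\leqslant1$ and $0<m<\min\{t,V/3\}$. Choose, in this order:
\begin{itemize}
\item $0<\tau\leqslant m$ with $V(\tau)<V+m$;
\item an integer $k\geqslant2C\tau^{-q}$, and put $\lambda=(m/(Ck))^{1/q}$;
\item $\sigma>0$ with $\sigma^q\leqslant m/k$ and $\sigma\leqslant\tau\min\{1,\lambda\}$.
\end{itemize}
By the claim, there are $f\in\AAA$ and intervals $I_1<\dots<I_n$ with $\|f_{I_i}\|\leqslant\sigma$ and $\sum_i\|f_{I_i}\|^q>V-m$. Call $\|f_{I_i}\|^q$ the \emph{weight} of $I_i$.

Starting from $I_n$ and moving to the left, form $k$ groups of consecutive intervals, closing each group as soon as its weight reaches $m/k$. Each group has weight between $m/k$ and $2m/k$, and the construction is possible because $V-m>2m$. The family $\mathcal I$ of the remaining intervals lies to the left of all the groups and has weight greater than $V-3m$.

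Let $J_1,\dots,J_k$ be the smallest intervals containing the respective groups. By \eqref{eq:lower}, at least $k/2$ of them satisfy $\|f_{J_l}\|\leqslant\tau$. These intervals, together with $\mathcal I$, form an admissible family for $V_\tau(f)$. So the sum of the corresponding numbers $\|f_{J_l}\|^q$ is less than $(V+m)-(V-3m)=4m$. Consequently, one of them, say $J=\{a+1,\dots,b\}$, satisfies
\[
\|f_J\|\leqslant\tau\qquad\text{and}\qquad\|f_J\|^q\leqslant8m/k\leqslant8W,
\]
where $W$ is the weight of its group. Write $v=f_J$. Since $v_I=f_I$ for $I\subset J$, \eqref{eq:lower} gives $C\|v\|^q\geqslant W\geqslant m/k$. Thus $\lambda\leqslant\|v\|\leqslant m<t$.

Put $h=Q_b^*f$. Then $h-v=Q_a^*f$ has norm at most one, so (b) and Lemma~\ref{Lemm:cone} show that
\[
g=\frac1{\rho(t)}\Bigl(h-t\,\frac v{\|v\|}\Bigr)\in B_{X^*}.
\]
For $I\in\mathcal I$ we have $g_I=f_I/\rho(t)$. For $I$ in the group of $J$ we have
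\[
\|g_I\|=\frac{t-\|v\|}{\rho(t)\|v\|}\,\|f_I\|\leqslant\frac\sigma\lambda\leqslant\tau.
\]
All these intervals are therefore admissible for $V_\tau(g)$, and
\[
\rho(t)^q(V+m)\geqslant\rho(t)^qV_\tau(g)\geqslant V-3m+(t-\|v\|)^q\frac W{\|v\|^q}\geqslant V-3m+\frac{(t-m)^q}8.
\]
Letting $m\to0$, we arrive at
\[
\bigl(\rho(t)^q-1\bigr)V\geqslant t^q/8\qquad(0<t\leqslant1).
\]
In the real case the left-hand side is zero. In the complex case it is $O(t^2)$ as $t\to0$, whereas $q<2$. Both cases are impossible.
\end{proof}

\section{The main result and a consequence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{Theo:main}]
(iii) $\Rightarrow$ (i): The space is separable, and it contains $c_0$ because $K$ is infinite. Every such space has an equivalent lush norm \cite{BKMM}.

(i) $\Rightarrow$ (ii): Lush spaces have numerical index one.

(ii) $\Rightarrow$ (iii): Suppose that $\Gamma$ is uncountable and use the notation of Section~\ref{sec:functionals}. Choose ordinals $0<\alpha_1<\alpha_2<\cdots$ with the property of Proposition~\ref{Prop:truncation}, and a countable successor ordinal $\beta$ above all of them. Put $Q_0=0$ and $Q_n=P_{\alpha_n}$, and let $\AAA$ be the set of $\Lambda_\beta$-spears. The projections $Q_n$ have norm at most one by \eqref{eq:contractive}.

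The set $\AAA$ norms $X_{\Lambda_\beta}$, which contains every $Q_nX$. If $f\in\AAA$, then $Q_n^*f$ is a $\Lambda_{\alpha_n}$-spear. For $i\leqslant n$ we have $Q_i\in\LL_{\Lambda_{\alpha_n}}$ and $Q_i^*f=Q_i^*Q_n^*f$. So $\AAA$ has properties (a) and (b) of Theorem~\ref{Theo:variation}.

It remains to check the hypotheses of that theorem. In the complex case, $q<2$ because $p>2$. Lemma~\ref{Lemm:basic}.(a) gives \eqref{eq:lower} with $C=D^q$. Finally, fix $s\in K$ and points $\gamma_n\in\Lambda_{\alpha_n}\setminus\Lambda_{\alpha_{n-1}}$, where $\alpha_0=0$. For $N\in\N$, define
\[
f(x)=N^{-1/q}\sum_{n=1}^N[x(s)](\gamma_n)\qquad(x\in X).
\]
Then $\|f\|\leqslant\|f\|_1=1$, and $D^{-1}N^{-1/q}\leqslant\|f_{\{n\}}\|\leqslant N^{-1/q}$ for $n\leqslant N$. As $N$ is arbitrary, $V\geqslant D^{-q}>0$. This contradicts Theorem~\ref{Theo:variation}.
\end{proof}

The value one is the only numerical index that these spaces miss.

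\begin{Coro}
Let $K$ and $p$ be as in Theorem~\ref{Theo:main} and let $\Gamma$ be uncountable. The set of numerical indices of the equivalent norms on $C(K,\ell_p(\Gamma))$ is $[0,1)$ in the real case and $[1/\mathrm{e},1)$ in the complex case.
\end{Coro}

\begin{proof}
Let $(\phi_n)$ be dense in $B_{C(K)}$. The set $\{n^{-1}\phi_n\otimes y\colon n\in\N,\ y\in B_{\ell_p(\Gamma)}\}$ is weakly compact and spans a dense subspace. So the result of \cite{FMP} quoted in the introduction shows that all the stated values occur. The value one is excluded by Theorem~\ref{Theo:main}, and a complex space always has numerical index at least $1/\mathrm{e}$ (see \cite{KMP}).
\end{proof}

\section{Open problems}\label{sec:problems}

Corresponding to \emph{the main result}:

\begin{Prob}
Can every separable Banach space with the aDP be renormed to have numerical index one? By \cite{BKMM} and \cite{SCD}, a counterexample has to contain $\ell_1$ and cannot contain $c_0$.
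\end{Prob}

Corresponding to \emph{spear functionals}:

\begin{Prob}
Does Theorem~\ref{Theo:main} extend to $C(K,Y)$ for every reflexive space $Y$, with (iii) replaced by the separability of $Y$? Does it hold for $L_1([0,1],\ell_p(\Gamma))$?
\end{Prob}

Corresponding to \emph{$q$-variation}:

\begin{Prob}
Is Theorem~\ref{Theo:main} true in the complex case for $1<p\leqslant2$? The restriction $p>2$ is used only in the last line of the proof of Theorem~\ref{Theo:variation}.
\end{Prob}

\end{document}
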